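\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{trace}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The critical exponent of the increment-tamed Euler scheme]{The critical exponent for strong convergence of the increment-tamed Euler--Maruyama scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hutzenthaler and Jentzen proved that, under a Lyapunov-type condition, the increment-tamed Euler--Maruyama scheme for a stochastic differential equation (SDE) converges in $L^q$ for all $q$ below an explicit bound. We determine the optimal bound $q_*$ for all values of the parameters in their theorem. For $q<q_*$ we prove convergence with the supremum over time inside the expectation and without any coercivity of the Lyapunov-type function. If $q_*$ is finite, we construct an SDE with smooth coefficients whose solution has moments of order larger than $q_*$, but for which the scheme does not converge in $L^{q_*}$ and has unbounded errors in every higher norm.
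\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This article identifies the exponents for which the increment-tamed Euler--Maruyama scheme of Hutzenthaler \& Jentzen~\cite{HJ} converges strongly. We work in their setting. Let $T\in(0,\infty)$ and $d,m\in\N$, and let $W$ be an $m$-dimensional standard Brownian motion on a probability space with a normal filtration. Let $D\subset\R^d$ be open, and let $\mu\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times m}$ be Borel measurable and locally Lipschitz continuous on $D$. Let $X$ be a continuous adapted $D$-valued process with
\begin{equation}\label{eq:SDE}
X_t=X_0+\int_0^t\mu(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\qquad t\in[0,T].
\end{equation}
Write $\G F=F'\mu+\frac12\tr(\sigma\sigma^*F'')$ for the generator. Fix $p\in[3,\infty)$ and $c,\gamma_0,\gamma_1\in[0,\infty)$. Let $C^3_p$ be the set of all $V\in C^2(\R^d,[1,\infty))$ for which $V''$ is locally Lipschitz continuous and $\|V^{(i)}\|/V^{1-i/p}$ is essentially bounded for $i=1,2,3$. We assume that some $V\in C^3_p$ satisfies
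\begin{equation}\label{eq:A}
\G V\le c\,V,\qquad \|\mu\|\le c\,V^{(1+\gamma_0)/p},\qquad \|\sigma\|\le c\,V^{(1+\gamma_1/2)/p}
\end{equation}
on $\R^d$. Let $\pi_R(y)=y/\max(1,\|y\|/R)$ be the projection onto the ball of radius $R$. For $N\in\N$ and $h=T/N$, the increment-tamed scheme is given by $Y^N_0=X_0$ and
\begin{equation}\label{eq:scheme}
Y^N_{n+1}=Y^N_n+\pi_{1/h}\big(\mu(Y_n^N)\,h+\sigma(Y_n^N)\,\Delta W_n\big),\qquad \Delta W_n=W_{(n+1)h}-W_{nh}.
\end{equation}
Its piecewise linear interpolation on $[0,T]$ is denoted by $\bar Y^N$.

The main result of \cite{HJ}, Theorem~3.15 there, reads as follows. If $X_0$ has all moments, if $\sup_x\|x\|^r/V(x)<\infty$ for some $r>q$, and if
\begin{equation}\label{eq:HJ}
0<q<\frac{p}{2\gamma_1+4\max(\gamma_0,\gamma_1,1/2)}-\frac12,
\end{equation}
then $\sup_{t\in[0,T]}\E[\|X_t-\bar Y^N_t\|^q]\to0$. The untamed scheme typically has no such property (see \cite{HJK11}).

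Later work has reached larger exponents by changing the method. Sabanis~\cite{Sab} tames the coefficients and obtains all exponents below the one in the coercivity condition when $V$ is a power of the norm. For more general $V$, Szpruch \& Zhang~\cite{SZ} and Li, Mao \& Yang~\cite{LMY} bound $\E[V(Y^N_n)]$ for balanced, projected and truncated schemes which are tuned to the growth of the coefficients. Johnston~\cite{Joh} discards large trajectories. In the negative direction, Hutzenthaler, Jentzen \& Wang~\cite{HJW} show that certain tamed schemes have unbounded \emph{exponential} moments, and they repair this by stopping. As far as we know, \eqref{eq:HJ} has not been improved for the scheme \eqref{eq:scheme} in the above setting, and it has not been known whether a restriction of this kind is necessary.

We show that a restriction is necessary, and we find the exact one. With $1/0=\infty$, put
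\begin{equation}\label{eq:u}
u=\min\Big\{\frac1{2\gamma_0},\frac1{3\gamma_1},\frac3{2+\gamma_1}\Big\},\qquad
\theta=\begin{cases}2&\colon\gamma_0>0\\ 3/2&\colon\gamma_0=0.\end{cases}
\end{equation}
Let $q_*=pu/\theta$ if $\gamma_1>0$ and $q_*=\infty$ if $\gamma_1=0$. For $\gamma_1>0$ this means
\begin{equation}\label{eq:qstar}
q_*=\begin{cases}
p\big/\max\big\{4\gamma_0,\;6\gamma_1,\;\tfrac{4+2\gamma_1}{3}\big\}&\colon\gamma_0>0\\[1ex]
p\big/\max\big\{\tfrac{9\gamma_1}{2},\;1+\tfrac{\gamma_1}2\big\}&\colon\gamma_0=0.
\end{cases}
\end{equation}
Theorem~\ref{thm:conv} below proves
\[
\lim_{N\to\infty}\E\Big[\sup_{t\in[0,T]}\|X_t-\bar Y_t^N\|^q\Big]=0\qquad\text{for all }q\in(0,q_*),
\]
and it does not require $V$ to dominate any power of the norm. The number $q_*$ always exceeds the bound in \eqref{eq:HJ} by at least $1/2$. For $(p,\gamma_0,\gamma_1)=(12,2,1)$, for instance, the bound rises from $0.7$ to $1.5$. The value $q_*=\infty$ for $\gamma_1=0$ comes from passing to powers of $V$, as in Corollary~3.16 in \cite{HJ}.

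Theorem~\ref{thm:div} below is the converse. For all $p\ge3$, $\gamma_0\ge0$ and $\gamma_1>0$, convergence can fail already at $q=q_*$. This happens with smooth coefficients on $D=\R^d$, a deterministic initial value, and a function $V$ which dominates $\|x\|^r$ for some $r>q_*$. Hence $q<q_*$ is exactly the condition which can replace \eqref{eq:HJ}. The counterexamples have dimension $13$, and their lower bounds hold along a subsequence of step sizes. Particular equations may behave better. For the $3/2$-volatility process, Proposition~\ref{prop:lewis} gives all exponents below the moment exponent of the Lyapunov condition.

The formula $q_*=pu/\theta$ has a simple meaning. The scheme respects the Lyapunov inequality until $V^{1/p}$ reaches the level $N^u$, which can happen with probability of order $N^{-pu}$. Afterwards it can travel a distance of order $N^\theta$. The three terms in $u$ belong to three different instabilities: the outward spiral of Euler's method for a rotation, oscillations of $V''$ on the scale of one step, and the distortion of the noise covariance by the taming.

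Section~\ref{sec:int} proves the moment bounds. It refines the rare event method of \cite{HJK12} and Chapter~2 in \cite{HJ}. The one-step Taylor estimate behind the first two terms in $u$ is in substance contained in Section~2 in \cite{SZ}. Section~\ref{sec:conv} states the two theorems. Section~\ref{sec:ex}, which is the main part of the work, constructs the counterexamples. The use of a clock coordinate to run several mechanisms in succession is borrowed from the counterexamples to convergence rates in \cite{HHJ,JMY}.

\subsection{Notation}
We write $\|\cdot\|$ for Euclidean and operator norms, $a_+=\max(a,0)$, $e_1=(1,0,0)$ and $Y_n=Y_n^N$. The letter $C$ denotes finite positive constants which do not depend on $N$ or on the point in space and which may change from line to line. We set $U=V^{1/p}$. This function is globally Lipschitz continuous, since $V\in C^3_p$.

\section{Integrability properties of the increment-tamed scheme}\label{sec:int}

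The setting of Section~\ref{sec:intro} is assumed throughout this section.

\subsection{Semi stability}
The first lemma sharpens the semi $V$-stability of \eqref{eq:scheme} from Section~2.2 in \cite{HJ}.

\begin{lemma}[One-step estimate]\label{lem:step}
Let $v\in(0,u)$. Then there is a $C$ such that
\[
\E\big[V\big(x+\pi_{1/h}(\mu(x)h+\sigma(x)W_h)\big)\big]\le e^{Ch}\,V(x)
\]
for all $h\in(0,\min(1,T)]$ and all $x\in\R^d$ with $U(x)\le h^{-v}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We omit the argument $x$ and put $\Delta=\mu h+\sigma W_h$. Since $U$ is Lipschitz continuous, we have $V(x+y)\le C(U+\|y\|)^p$ and $\|V''(x+y)-V''\|\le C(U+\|y\|)^{p-3}\|y\|$. Taylor's formula thus gives
\begin{equation}\label{eq:taylor}
V(x+y)\le V+V'y+\tfrac12V''(y,y)+C\big(U^{p-3}\|y\|^3+\|y\|^p\big).
\end{equation}
From $v\gamma_0\le1/2$ and $v\gamma_1\le1/3$ we get $h\|\mu\|\le ch^{1/2}U$ and $h^{1/2}\|\sigma\|\le ch^{1/3}U$. Hence $\|\Delta\|_{L^k}\le C_kh^{1/3}U$ for all $k\geq 1$, and
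\[
\E[V(x+\Delta)]\le V+h\,\G V+\tfrac12V''(h\mu,h\mu)+ChV\le(1+Ch)V.
\]
The projection acts only on the event $\{h\|\Delta\|>1\}$. The number $\eps=\frac32-v(1+\frac{\gamma_1}2)$ is positive, and
\[
\|h\Delta\|_{L^k}\le C_k\big(h^{3/2}U+h^{3/2}U^{1+\gamma_1/2}\big)\le C_kh^\eps .
\]
So this event has probability at most $Ch^2$. By the Cauchy--Schwarz inequality, its contribution to $\E[V(x+\pi_{1/h}(\Delta))]$ is at most $Ch\,\|(U+\|\Delta\|)^p\|_{L^2}\le ChV$.
\end{proof}

\subsection{Moment bounds}
We next estimate the displacement of the scheme through its increments rather than through $V$. This is what makes coercivity unnecessary.

\begin{prop}[Uniform moment bounds]\label{prop:mom}
Assume $\E[V(X_0)]<\infty$ and let $R_N=\max_{n\le N}\|Y^N_n-X_0\|$. Then $\sup_{N\ge T}\E[R_N^q]<\infty$ for all $q\in(0,pu/\theta)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:mom}]
Choose $\rho\in(\theta/u,p/q)$ and $v\in(\theta/\rho,u)$. It suffices to show
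\begin{equation}\label{eq:tail}
\P[R_N>\lambda^\rho]\le C\lambda^{-p}\qquad\text{for all }\lambda\ge1 .
\end{equation}
Put $\rho_0=\max(1+\gamma_0,1+\gamma_1/2)$. Definition \eqref{eq:u} and the inequality $1+\gamma_0\le\max(4\gamma_0,4/3)$ give $1\le\rho_0\le\theta/u<\rho$. The map $\pi_{1/h}$ is odd and $1$-Lipschitz. Therefore $M_n=\sum_{j<n}\pi_{1/h}(\sigma(Y_j)\Delta W_j)$ is a martingale and
\begin{equation}\label{eq:dec}
\|Y_n-X_0\|\le\|M_n\|+h\sum_{j<n}\|\mu(Y_j)\|.
\end{equation}

First let $\lambda\le h^{-v}$ and $\nu=\min\{n\colon U(Y_n)>\lambda\}\wedge N$. By Lemma~\ref{lem:step}, $e^{-Chn}V(Y_{n\wedge\nu})$ is a supermartingale, so $\P[\nu<N]\le C\lambda^{-p}$. By \eqref{eq:A}, \eqref{eq:dec} and Burkholder's inequality, $\max_{n\le\nu}\|Y_n-X_0\|$ has $L^k$-norm at most $C_k\lambda^{\rho_0}$ for every $k\ge2$. Thus
\[
\P[R_N>\lambda^\rho]\le C\lambda^{-p}+C_k\lambda^{-k(\rho-\rho_0)},
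\]
and a large $k$ gives \eqref{eq:tail}.

Now let $\lambda>h^{-v}$. We claim that $R_N\le CU(X_0)+R_N'$ with $\|R_N'\|_{L^k}\le C_kh^{-\theta}$ for all $k\ge2$. If $\gamma_0>0$, this follows from $R_N\le N/h$. If $\gamma_0=0$, then $\|\mu(Y_j)\|\le C(U(X_0)+\|Y_j-X_0\|)$, so \eqref{eq:dec} and Gronwall's lemma give $R_N\le C(U(X_0)+\max_n\|M_n\|)$. The increments of $M$ are bounded by $1/h$, and Burkholder's inequality proves the claim. Since $h^{-\theta}\le\lambda^{\theta/v}$, we obtain
\[
\P[R_N>\lambda^\rho]\le C\lambda^{-p\rho}+C_k\lambda^{-k(\rho-\theta/v)}.
\]
Again a large $k$ gives \eqref{eq:tail}.
\end{proof}

\section{Convergence properties of the increment-tamed scheme}\label{sec:conv}

\subsection{Strong convergence}
We use the following consequence of Theorem~3.3 and Lemma~3.28 in \cite{HJ}. If $\mu,\sigma$ are Borel measurable and locally Lipschitz continuous on $D$, and $X$ is a $D$-valued solution of \eqref{eq:SDE}, then
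\begin{equation}\label{eq:prob}
\sup_{t\in[0,T]}\|X_t-\bar Y^N_t\|\to0\quad\text{in probability.}
\end{equation}

\begin{theorem}[Strong convergence below the critical exponent]\label{thm:conv}
Assume the setting of Section~\ref{sec:intro} and $\E[V(X_0)]<\infty$. If $\gamma_1=0$, assume that $V(X_0)$ has all moments. Then
\[
\lim_{N\to\infty}\E\Big[\sup_{t\in[0,T]}\|X_t-\bar Y^N_t\|^q\Big]=0\qquad\text{for all }q\in(0,q_*).
\]
\end{theorem}

The assumptions on $X_0$ hold if $X_0$ has all moments, because $V(x)\le C(1+\|x\|^p)$.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $q<q'<pu/\theta$. By Proposition~\ref{prop:mom}, the variables $\sup_t\|\bar Y^N_t-X_0\|=R_N$, $N\ge T$, are bounded in $L^{q'}$. By \eqref{eq:prob} and Fatou's lemma, $\sup_t\|X_t-X_0\|\in L^{q'}$. Hence the variables $\sup_t\|X_t-\bar Y^N_t\|^q$ are uniformly integrable, and \eqref{eq:prob} gives the assertion for $q<pu/\theta$.

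It remains to remove this bound if $\gamma_1=0$. In that case $\|V'\sigma\|\le CV$, and so $\G(V^k)\le C_kV^k$ for all $k\in\N$. Moreover, $V^k\in C^3_{pk}$ by the chain rule. We may therefore replace $(V,p)$ by $(V^k,pk)$ with $k$ arbitrarily large.
\end{proof}

\subsection{Strong divergence}
The next theorem shows that the range in Theorem~\ref{thm:conv} cannot be enlarged, not even by its endpoint.

\begin{theorem}[Failure at and above the critical exponent]\label{thm:div}
Let $p\ge3$, $\gamma_0\ge0$ and $\gamma_1>0$, and let $T=1$, $d=13$, $m=3$ and $D=\R^d$. Then there exist infinitely differentiable coefficients $\mu,\sigma$, a function $V\in C^3_p$, a deterministic initial value, real numbers $c,\eps>0$ and $r>q_*$, and integers $N_1<N_2<\dots$ with the following properties.
\begin{itemize}
\item[(i)] Condition \eqref{eq:A} holds, and $V(x)\ge\eps\|x\|^r$ for all $x$.
\item[(ii)] The SDE \eqref{eq:SDE} has a unique solution, and $\E[\sup_t\|X_t\|^q]<\infty$ for all $q\in(0,r)$.
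\item[(iii)] For all $N\in\{N_1,N_2,\dots\}$ and all $q>0$,
\[
\E\big[\|X_1-\bar Y_1^N\|^q\big]\ge\eps^{1+q}\,N^{\theta(q-q_*)} .
\]
\end{itemize}
In particular, the error at time $1$ does not tend to zero in $L^{q_*}$, and it is unbounded in $L^q$ for every $q>q_*$.
\end{theorem}

The proof occupies Subsections~\ref{sec:set}--\ref{sec:proof}.

\section{Examples of SDEs}\label{sec:ex}

The SDE in Theorem~\ref{thm:div} consists of up to four blocks and a clock. The first block brings the scheme to the level $N^u$ with probability of order $N^{-pu}$. The other blocks, which we call amplifiers, carry it from there to $N^\theta$ with probability bounded away from zero. A last subsection treats the $3/2$-volatility process.

\subsection{Setting and assumptions}\label{sec:set}
In Subsections~\ref{sec:set}--\ref{sec:proof} we fix $p\ge3$, $\gamma_0\ge0$, $\gamma_1>0$ and $T=1$. Thus $u<3/2$. The number $N$ is a large multiple of $16$, and $\ell=N^u$. The scheme for a pair $(\mu,\sigma)$ is the Markov chain
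\[
Y_{n+1}=Y_n+\pi_N\big(\Delta(Y_n,\xi_n)\big),\qquad\Delta(x,\xi)=N^{-1}\mu(x)+N^{-1/2}\sigma(x)\xi,
\]
where the $\xi_n$ are independent copies of a standard normal vector $\xi=(\xi^{(1)},\xi^{(2)},\xi^{(3)})$. We often specify $(\mu,\sigma)$ by writing down $\Delta$. If $\mu=0$, then $Y$ is a martingale.

Our Lyapunov-type function will be built from the following pieces.

\begin{definition}[Gauge]
A \emph{gauge} with constant $C$ is a continuous function $f\colon\R^3\to\R$ with $f(0)<0$ which is smooth near $\{f\ge0\}$ and satisfies $\|f^{(i)}\|\le Cf^{1-i}$ on $\{f>0\}$ for $i=1,2,3$.
\end{definition}

If $f$ is a gauge, then $f_+$ is $C$-Lipschitz, and so $f_+(x)\le C\|x\|$. Since $p\ge3$, the function $F=f_+^p$ has a locally Lipschitz continuous second derivative. By the chain rule, $\|F^{(i)}\|\le C'F^{1-i/p}$ on $\{f>0\}$ for $i=1,2,3$, where $C'$ depends only on $C$ and $p$. These derivatives vanish almost everywhere on $\{f\le0\}$.

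\subsection{Reaching the level $N^u$}
We use a driftless SDE which reaches a high level $\ell$ with probability of order $\ell^{-p}$. Just above the level $N_k^u$, its diffusion coefficient vanishes at the times $n/N_k$. The scheme with $N_k$ steps is therefore trapped at that level.

\begin{lemma}[Entrance]\label{lem:entrance}
There exist a gauge $w$, a point $z\in\R^3$, a smooth map $\Sigma\colon\R\times\R^3\to\R^{3\times3}$, numbers $C>0$ and $\rho\in[1,\frac3{2u})$, and multiples $N_1,N_2,\dots$ of $16$ with $N_{k+1}^u\ge N_k^4$ such that the following holds. The number $N_1$ may be taken arbitrarily large.
\begin{itemize}
\item[(i)] $\|\Sigma\|\le Cw_+^{1+\gamma_1/2}$ and $\tr(\Sigma\Sigma^*(w_+^p)'')=0$.
\item[(ii)] Let $N=N_k$, and let $(t_n,Z_n)$ be the scheme on $\R\times\R^3$ with drift $(1,0)$, diffusion $(0,\Sigma)$ and initial value $(0,z)$. With probability at least $(2\ell)^{-p}$ we have $t_n=n/N$ and $\|Z_n\|\le Cw_+(Z_n)^\rho$ for all $n\le N/2$, and $w(Z_n)\in[\ell,2\ell]$ for all $n\in[N/4,N/2]$.
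\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:entrance}]
Fix $\gamma>0$ with $\gamma\le\gamma_1/2$, $\gamma<1/12$ and $u+2\gamma<3/2$. Then $\rho=1+\gamma$ is less than $\frac3{2u}$.

\emph{Step 1: the generator.} Let $w(x)=2x_1-\|x\|-1$. On $\{w\ge0\}$ we have
\[
w\le x_1\le\|x\|\le2x_1,\qquad1\le\|\nabla w\|\le3,\qquad w''=-\|x\|^{-1}\big(I-xx^*/\|x\|^2\big).
\]
Also $\|w^{(i)}\|\le C\|x\|^{1-i}$, so $w$ is a gauge. On $\{w>0\}$ put $\mathbf n=\nabla w/\|\nabla w\|$ and $P=I-\mathbf n\mathbf n^*$, and define
\[
B=\frac{w}{\|\nabla w\|}\,\mathbf n\mathbf n^*+\beta P,\qquad\cL F=\tfrac12\tr(BB^*F''),
\]
with $\beta$ to be chosen. Then
\[
2\cL w=\frac{w^2}{\|\nabla w\|^2}\,w''(\mathbf n,\mathbf n)+\beta^2\tr(Pw'').
\]
The first term lies in $[-w,0]$, and $-\|x\|\tr(Pw'')\in[1,2]$. Hence there is a smooth function $\beta>0$ on $\{w>0\}$ with $2\cL w=-(p-1)w$ and $\beta^2\le pw\|x\|$. Since $\|w'B\|=w$ and $\|BB^*\nabla w\|\le w^2$, it follows for $\alpha\in[0,p]$ that
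\[
\cL(w^\alpha)=\tfrac12\alpha(\alpha-p)w^\alpha,\qquad\cL(x_1w^\alpha)\le\alpha w^{\alpha+1}.
\]
Consequently, if $C_0\ge2$ is large, then $g=x_1w^{p-1-\gamma}+C_0w^{p-\gamma}$ satisfies
\begin{equation}\label{eq:Lg}
\cL(w^p)=0,\qquad\cL g\le-w^{p-\gamma}.
\end{equation}
Let $S=\{w>2,\,x_1<w^{1+\gamma}\}$ and $S'=\{w>1,\,x_1<2w^{1+\gamma}\}$. On $S'\setminus S$ we have $w^p\le g$. On $S'$ the third derivatives of $w^p$ and $g$ are bounded by $Cw^{p-3}$. Choose a large multiple $z$ of $e_1$ such that $z\in S$ and $w(z)^p-17g(z)\ge3$.

\emph{Step 2: the coefficient.} Take $N_1$ large and $N_{k+1}^u\ge N_k^4$, and put $\ell_k=N_k^u$. Choose smooth $[0,1]$-valued functions as follows:
\begin{itemize}
\item $\chi$ equals $1$ on $S$ and has support in $S'$;
\item $\vartheta_k$ equals $1$ on $N_k^{-1}\Z$ and vanishes at distance at least $2^{-k-6}/N_k$ from this set;
\item $\psi_k$ equals $1$ on $[\ell_k+\eps_k,2\ell_k]$ and vanishes outside $(\ell_k,3\ell_k)$.
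\end{itemize}
The numbers $\eps_k>0$ are chosen recursively in Step~4. Define
\[
\Sigma=AB,\qquad A(t,x)=w(x)^{\gamma/2}\chi(x)\prod_{k\ge1}\big(1-\vartheta_k(t)\psi_k(w(x))\big)
\]
for $x\in S'$, and $\Sigma=0$ otherwise. The product is locally finite, so $\Sigma$ is smooth. Moreover, $\|\Sigma\|\le Cw_+^{1+\gamma}$. Together with \eqref{eq:Lg} this gives (i).

\emph{Step 3: the level $\ell$ is reached.} Let $N=N_k$. Consider the chain with $\tilde Z_0=z$ and
\[
\tilde Z_{n+1}=\tilde Z_n+N^{-1/2}\,\Sigma(n/N,\tilde Z_n)\,\xi_n\mathbf 1_{\{\|\xi_n\|\le\log N\}},
\]
and let $\nu$ be its exit time from $S\cap\{w\le\ell\}$. The truncated noise is centered and has covariance $v_NI$ with $v_N\in[1/2,1]$. For $n<\nu$ and large $N$,
\begin{equation}\label{eq:small}
\|\tilde Z_{n+1}-\tilde Z_n\|\le N^{2\gamma-1/2}\,w(\tilde Z_n)\le N/2 .
\end{equation}
So the segment from $\tilde Z_n$ to $\tilde Z_{n+1}$ lies in $S'$, and $w$ varies on it by a factor $1+o(1)$. For $F\in\{w^p,g\}$, Taylor's formula gives on $\{n<\nu\}$ that
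\[
\Big|\E\big[F(\tilde Z_{n+1})\,\big|\,\tilde Z_0,\dots,\tilde Z_n\big]-F(\tilde Z_n)-\frac{v_N}{N}A(\tfrac nN,\tilde Z_n)^2\,\cL F(\tilde Z_n)\Big|\le CN^{6\gamma-3/2}\,w(\tilde Z_n)^p .
\]
Here $N^{6\gamma-3/2}=o(1/N)$, and no constant depends on the functions $\vartheta_i,\psi_i$. Taking $F=w^p$ and iterating, we get, uniformly in $n\le N$,
\begin{equation}\label{eq:mass}
\E\big[w(\tilde Z_{n\wedge\nu})^p\big]=w(z)^p+o(1).
\end{equation}

Let $\omega_n=\E[w(\tilde Z_n)^p\mathbf 1_{\{n<\nu\}}]$. Let $J$ be the set of integers $j\in[0,N/4)$ with $\vartheta_i(j/N)=0$ for all $i<k$. Each $i<k$ excludes at most $2N_i+2^{-i-4}N$ integers, so $|J|\ge N/8$. If $j\in J$ and $j<\nu$, then $A(j/N,\tilde Z_j)^2=w(\tilde Z_j)^\gamma$. Taking $F=g$ and using \eqref{eq:Lg} and \eqref{eq:mass}, we obtain, uniformly in $n\le N$,
\[
\E\big[g(\tilde Z_{n\wedge\nu})\big]+\frac1{2N}\sum_{j\in J,\,j<n}\omega_j\le g(z)+o(1).
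\]
In particular, some $n\in J$ satisfies $\omega_n\le16g(z)+o(1)$. For this $n$, \eqref{eq:mass} and the bound $w^p\le g$ on $S'\setminus S$ yield
\[
\E\big[w(\tilde Z_\nu)^p\mathbf 1_{\{\nu\le n,\ \tilde Z_\nu\in S\}}\big]\ge w(z)^p-17g(z)-o(1)\ge2 .
\]
On the event in this expectation we have $\ell<w(\tilde Z_\nu)\le2\ell$. Hence
\[
\P\big[\nu<N/4,\ \ell<w(\tilde Z_\nu)\le2\ell\big]\ge2(2\ell)^{-p}.
\]

\emph{Step 4: the scheme is trapped.} The chain stopped at $\nu$ does not depend on $\psi_k,\psi_{k+1},\dots$. We can therefore choose $\eps_k$ so small that the event $\{\nu<N/4,\ \ell+\eps_k\le w(\tilde Z_\nu)\le2\ell\}$ has probability at least $\frac32(2\ell)^{-p}$. On this event $A(n/N,\tilde Z_\nu)=0$ for all $n$, so the chain is constant after $\nu$. If in addition $\|\xi_n\|\le\log N$ for all $n<N$, then \eqref{eq:small} shows that no taming occurs and that $(t_n,Z_n)=(n/N,\tilde Z_n)$ for $n\le N$. This additional condition fails with probability $o(\ell^{-p})$. Since $\|x\|\le4w(x)^\rho$ on $S'$, assertion (ii) follows.
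\end{proof}

\subsection{Three amplifiers}
For the moment, the coefficients may be discontinuous and may depend on $N$. We require \eqref{eq:A} only along the successful trajectories.

\begin{definition}[Amplifier]\label{def:amp}
Let $0<a\le3/2$, $b>a$ and $\rho\ge1$. An \emph{amplifier from $a$ to $b$ with spread $\rho$} consists of a constant $C$ and, for every large $N$, a gauge $f$ with constant $C$ and Borel coefficients $(\mu,\sigma)$ on $\R^3$ with the following properties. First, $f<0$ on $\{\|x\|\le N^a/C\}$. Second, with probability at least $1/2$, the scheme started at $N^ae_1$ admits a time $\nu\le N/16$ such that $f(Y_\nu)\ge N^b/C$ and such that all $x\in\{Y_0,\dots,Y_\nu\}$ satisfy
\begin{gather}
f(x)>0,\qquad\|x\|\le Cf(x)^\rho,\label{eq:spread}\\
\G f(x)\le Cf(x),\quad\|f'(x)\sigma(x)\|\le Cf(x),\quad\|\mu(x)\|\le Cf(x)^{1+\gamma_0},\quad\|\sigma(x)\|\le Cf(x)^{1+\gamma_1/2}.\label{eq:adm}
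\end{gather}
\end{definition}

We may always assume in addition that
\begin{equation}\label{eq:loc}
f<0\quad\text{on }\{\|x\|\ge2N^3\}.
\end{equation}
Indeed, let $\psi\ge0$ be smooth, zero on the unit ball and equal to $2C\|x\|$ for $\|x\|\ge2$. Then $\tilde f=f-N^3\psi(\,\cdot\,/N^3)$ satisfies \eqref{eq:loc}. It is a gauge with a constant independent of $N$, because $\tilde f\le\min(f,2CN^3)$. It also agrees with $f$ near all points which the scheme can reach in $N$ steps.

Put $s=\max\{1,3/(2+\gamma_1)\}$. Then $u\le s<3/2$. We pass from $u$ to $s$, then to $3/2$, and finally, if $\gamma_0>0$, to $2$.

\begin{lemma}[Instabilities of the Euler step]\label{lem:amp1}
If $u<s$, then there is an amplifier from $u$ to $s$ with spread less than $\frac3{2u}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:amp1}]
If $u=3/(2+\gamma_1)$, then $\gamma_1\le1/4$ and hence $u=s$. Thus $u<3/(2+\gamma_1)$. So either $u=1/(2\gamma_0)$, or $u=1/(3\gamma_1)$ with $\gamma_1>1/4$. In the second case $s<4/3$.

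Write $x=(y,x_3)$ with $y\in\R^2$, and let $R=\|y\|$ and $y^\perp=(-y_2,y_1)$. We first choose $\gamma>0$ small, then $K\ge1$ large, and then $N$ large. Put $\kappa=K(R/\ell)^{\gamma/2}$. For $R\in[\ell,2N^s]$ we have $1\le\kappa\le N^\gamma$. In both cases the increments of $y$ will be parallel to $y^\perp$, so $R$ does not decrease along the scheme. Let $\nu$ be the first time at which $R\ge N^s$. Since steps have length at most $N\le N^s$, we have $R\in[\ell,2N^s]$ up to and including time $\nu$.

Call a step taken before $\nu$ \emph{good} if it adds $\zeta\kappa N^{-1/2}y^\perp$ to $y$ for some $|\zeta|\ge1$. A good step multiplies $R^2$ by at least $1+\kappa^2/N$. It therefore lowers $(R/\ell)^{-\gamma}=K^2/\kappa^2$ by at least $\gamma K^2/(4N)$. This quantity starts at $1$ and stays positive, so
\begin{equation}\label{eq:good}
\text{there are at most $4N/(\gamma K^2)$ good steps.}
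\end{equation}

\emph{Case $u=1/(2\gamma_0)$.} Let $f=R-\ell/2$ and $\Delta=(\kappa N^{-1/2}y^\perp,0)$. Then $f$ is a gauge, $\sigma=0$ and $\G f=0$. For $R\ge\ell$ and $\gamma\le2\gamma_0$ we have $f\ge R/2$ and $\|\mu\|=\kappa\ell^{\gamma_0}R\le KR^{1+\gamma_0}$. Before $\nu$ we have $\|\Delta\|\le N^{\gamma-1/2+s}\le N$, so every step is untamed and good. By \eqref{eq:good}, $\nu\le N/16$ for large $K$. The spread is $1$.

\emph{Case $u=1/(3\gamma_1)$ and $s<4/3$.} Take $\gamma\le\gamma_1$ with $s+2\gamma<4/3$. Let $\chi\ge0$ be smooth with support in $[1/2,2]$ and $\sum_{j\in\Z}\chi(2^{-j}R)=1$ for $R>0$. Define
\[
f=R-\frac\ell2+H,\qquad H=\frac1N\sum_{j\in\Z}2^j\chi(2^{-j}R)\cos\big(N^{1/3}2^{-j}x_3\big).
\]
We have $|H|\le2R/N$, $|\partial_RH|\le C/N$ and $\|H^{(i)}\|\le CN^{i/3-1}R^{1-i}$ for $i=1,2,3$. Hence $f$ is a gauge. It is negative for $R\le\ell/3$, and $f\ge R/3$ for $R\ge\ell$. Let $G=\{R\,\partial_3^2H\le-\frac14N^{-1/3}\}$ and
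\[
\Delta=\begin{cases}
\big(\kappa N^{-1/2}\xi^{(1)}y^\perp,\ 3\kappa N^{-1/3}R\,\xi^{(2)}\big)&\colon x\in G\\
\big(0,\ N^{-1/3}R\,\xi^{(2)}\big)&\colon x\notin G.
\end{cases}
\]
Thus $\mu=0$. Let $R\in[\ell,2N^s]$. Outside $G$ we have $2\G f=N^{1/3}R^2\partial_3^2H\le CR$. On $G$ we have
\[
2\G f=\kappa^2R\,\partial_Rf+9\kappa^2N^{1/3}R^2\partial_3^2H\le\kappa^2R\,\big(1+C/N-\tfrac94\big)\le0 .
\]
Moreover, $\|f'\sigma\|\le C\kappa N^{-1/2}R\le CR$. Since $N^{1/6}=\ell^{\gamma_1/2}$, we also have $\|\sigma\|\le3\kappa N^{1/6}R\le3KR^{1+\gamma_1/2}$. This proves \eqref{eq:adm}.

We next estimate $\nu$. A step before $\nu$ is untamed whenever $\|\xi\|\le\log N$, because $\gamma-1/3+s<1$. Suppose that $2^j\le R<2^{j+1}$ and
\[
N^{1/3}2^{-j-1}x_3\in[-\pi/6,\pi/6]+2\pi\Z .
\]
Then both cosines which contribute to $H$ are at least $1/2$, and so $x\in G$. For fixed $R$, the set $G$ therefore contains a periodic set of values of $x_3$ with density $1/6$ and period at most $4\pi RN^{-1/3}$. Given $\xi^{(1)}\in[-1,1]$, an untamed step at most doubles $R$, and it adds to $x_3$ a normal variable with standard deviation at least $RN^{-1/3}$. It follows that every step before $\nu$ lands in $G$ with conditional probability bounded below by a positive absolute constant. From a point of $G$, a step is good with probability at least $1/4$.

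Hence there is an absolute constant $c_0>0$ with the following property. Given the past at a time $n<\nu$, with probability at least $c_0$ either $\nu=n+1$ or the step from $Y_{n+1}$ is good. Summing over even $n$ and using \eqref{eq:good} gives
\[
\E[\nu]\le\frac2{c_0}\Big(\frac{4N}{\gamma K^2}+1\Big).
\]
Thus $\P[\nu\le N/16]\ge3/4$ for large $K$.

Finally, the third coordinate of the scheme is a martingale whose increments before $\nu$ have $L^2$-norm at most $3N^{\gamma-1/3+s}$. By Doob's inequality, its modulus stays below $N^{1/6+s+2\gamma}$ up to time $\nu\wedge N$ with probability $1-o(1)$. Since $f\ge\ell/3$, this gives \eqref{eq:spread} with $\rho=(1/6+s+2\gamma)/u<\frac3{2u}$.
\end{proof}

In the second amplifier the exact dynamics conserves $f$. The taming reduces the strong component of the noise more than the weak one, and this makes $f$ grow.

\begin{lemma}[Distortion of the covariance]\label{lem:amp2}
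There is an amplifier from $s$ to $3/2$ with spread less than $\frac3{2s}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:amp2}]
Let $\varphi\in C_c^\infty(\R^3)$ equal $x_1+x_2^2-x_3^2/4$ on the unit ball. For a large constant $K$ put
\[
M=KN^{3/2},\qquad f(x)=M\varphi(x/M)-N^s/2 .
\]
We have $\|f^{(i)}\|\le CM^{1-i}$, $f\le CM$ and $f(x)\le C\|x\|-N^s/2$. So $f$ is a gauge with the first property in Definition~\ref{def:amp}. Let
\[
\Delta=N\Big(\frac{x_3\xi^{(2)}-2x_2\xi^{(1)}}{M},\ \xi^{(1)},\ 2\xi^{(2)}\Big).
\]
Then $\mu=0$. For $\|x\|\le M/2$ we have $f'\sigma=0$, $\G f=0$ and $\|\sigma\|\le CN^{3/2}\le CN^{s(1+\gamma_1/2)}$. Since $f$ is quadratic on the ball of radius $M$, such $x$ also satisfy
\[
f(x+\pi_N(\Delta))-f(x)=\frac{\sqrt N}{K}\,\Gamma,\qquad\Gamma=\frac{(\xi^{(1)})^2-(\xi^{(2)})^2}{\max(1,\|\Delta/N\|^2)}\in[-1,1].
\]
The mean of $\Gamma$ is a continuous function of $x/M$ which does not otherwise depend on $N$ or $K$. At $x=0$ the denominator is $\max(1,(\xi^{(1)})^2+4(\xi^{(2)})^2)$, and interchanging $\xi^{(1)}$ and $\xi^{(2)}$ shows that the mean is positive. So there is an absolute constant $\delta\in(0,1/2]$ with $\E[\Gamma]\ge\delta$ for $\|x\|\le\delta M$.

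The scheme is a martingale with increments bounded by $N$. Doob's inequality gives
\[
\P\Big[\max_{n\le N}\|Y_n\|>\delta M\Big]\le\frac2{(\delta K)^2}\le\frac14
\]
for large $K$. By the Azuma--Hoeffding inequality, with probability $1-o(1)$ the following holds for all $n\le N$: we have $\|Y_n-Y_0\|\le N\sqrt n\log N$, and the sum of the first $n$ values of $\Gamma$ differs from the sum of their conditional means by at most $\sqrt n\log N$. With probability at least $1/2$ we therefore have, for all $n\le N$, that $\|Y_n\|\le\delta M$ and
\[
f(Y_n)\ge\frac{N^s}2+\frac{\sqrt N}K\big(\delta n-\sqrt n\log N\big)\ge\frac{N^s+n\sqrt N}{C}.
\]
The last step uses $\sqrt N(\log N)^2=o(N^s)$. This gives \eqref{eq:adm} and $f(Y_{N/16})\ge N^{3/2}/C$. On the same event,
\[
\|Y_n\|\le N^s+N^{3/4}(n\sqrt N)^{1/2}\log N\le Cf(Y_n)^\rho
\]
for every fixed $\rho>\frac12+\frac3{4s}$. Since $s<3/2$, we can take $\rho<\frac3{2s}$.
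\end{proof}

In the third amplifier the drift is orthogonal to $\nabla f$. It makes the taming asymmetric, so the tamed noise acquires a mean in the direction of $\nabla f$.

\begin{lemma}[Distortion of the mean]\label{lem:amp3}
If $\gamma_0>0$, then there is an amplifier from $3/2$ to $2$ with spread $4/3$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:amp3}]
Let
\[
f=x_1-\tfrac12N^{3/2},\qquad\eta=\min\big(1,f_+^{1+\gamma_0}N^{-2}\big),\qquad\Delta=N\big(\tfrac12\xi^{(1)},\ \eta-\xi^{(1)},\ 0\big).
\]
Then $f$ is a gauge, $\G f=0$, $\|\mu\|\le f_+^{1+\gamma_0}$ and $\|\sigma\|\le2N^{3/2}$. So \eqref{eq:adm} holds wherever $f\ge N^{3/2}/4$. The conditional mean of an increment of $f(Y_n)$ equals
\[
\tfrac N2\,\E\big[\xi^{(1)}\lambda(\xi^{(1)})\big],\qquad\lambda(t)=\max\big(1,\ t^2/4+(\eta-t)^2\big)^{-1/2}.
\]
We have $\lambda(t)\ge\lambda(-t)$ for all $t\ge0$, and $\lambda(t)-\lambda(-t)\ge\eta/C$ for $t\in[2,3]$. Hence this mean is at least $\delta N\eta$ for an absolute constant $\delta\in(0,1)$.

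Let $g_n$ be $N^{3/2}/4$ plus the sum of the first $n$ conditional means. The increments of $f(Y_n)$ have conditional variance at most $N^2/4$. By Doob's inequality, with probability at least $3/4$ we have $f(Y_n)\ge g_n\ge N^{3/2}/4$ for all $n\le N/16$. On this event, with $\gamma=\min(\gamma_0,1)$,
\[
g_{n+1}-g_n\ge\delta\min\big(N,\ g_n^{1+\gamma_0}/N\big)\ge\delta\min\big(N,\ N^{\gamma-1}g_n\big).
\]
Among the first $N/16$ steps, either at least half add $\delta N$ or more to $g_n$, or at least half multiply it by $1+\delta N^{\gamma-1}$ or more. In both cases $g_{N/16}\ge\delta N^2/32$ for large $N$. Finally, $\|Y_n\|\le2N^2\le Cf(Y_n)^{4/3}$.
\end{proof}

\subsection{Smoothing of the coefficients}
For a fixed $N$ the scheme evaluates the coefficients at finitely many random points. Lusin's theorem therefore allows us to make them smooth. We use repeatedly that if $(\mu,\sigma)$ satisfies \eqref{eq:A} at a point, then so does $(\chi^2\mu,\chi\sigma)$ for every $\chi\in[0,1]$.

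\begin{lemma}[Smoothing]\label{lem:smooth}
Let $V\in C^3_p$, and let $E\subset O\subset\R^d$ with $E$ closed and $O$ open. Let $(\mu^0,\sigma^0)$ be smooth and $(\mu,\sigma)$ be Borel measurable. Assume that both pairs satisfy \eqref{eq:A} and that they agree outside $E$. Fix $N$, an initial value and $\eps>0$, and let $Y$ be the scheme for $(\mu,\sigma)$. Then there is a smooth pair which satisfies \eqref{eq:A} with $c+1$ in place of $c$, which agrees with $(\mu^0,\sigma^0)$ outside a compact subset of $O$, and whose scheme $\tilde Y$ satisfies $\P[\max_{n\le N}\|\tilde Y_n-Y_n\|>\eps]<\eps$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $\Lambda$ be the sum of the laws of $Y_0,\dots,Y_{N-1}$. By Lusin's theorem there is a compact set $K\subset E$ with $\Lambda(E\setminus K)<\eps/4$ such that the restriction of $(\mu,\sigma)$ to $K$ is continuous. Extend this restriction to a continuous pair $(\mu^1,\sigma^1)$ on $\R^d$. Choose a bounded open set $G\supset K$ with $\bar G\subset O$ and $\Lambda(G\setminus K)<\eps/4$ such that $(\mu^1,\sigma^1)$ satisfies \eqref{eq:A} on $\bar G$ with constant $c+1/2$. Choose smooth $\chi_0,\chi_1\colon\R^d\to[0,1]$ with $\chi_0\chi_1=0$, $\chi_1=1$ on $K$ and $\chi_0=1$ outside $G$. The continuous pair
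\begin{equation}\label{eq:glue}
\big(\chi_0^2\mu^0+\chi_1^2\mu^1,\ \chi_0\sigma^0+\chi_1\sigma^1\big)
\end{equation}
agrees with $(\mu,\sigma)$ outside $(E\cup G)\setminus K$. So its scheme equals $Y$ up to time $N$ with probability greater than $1-\eps/2$.

Now replace $(\mu^1,\sigma^1)$ in \eqref{eq:glue} by a sequence of mollifications. The resulting smooth pairs converge uniformly to \eqref{eq:glue}, and eventually they satisfy \eqref{eq:A} with constant $c+1$. Their schemes converge pathwise, because \eqref{eq:glue} is continuous. A sufficiently fine mollification has all the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:div}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Lemmas~\ref{lem:amp1}--\ref{lem:amp3} provide numbers $u=a_0<\dots<a_I=\theta$ with $I\le3$ and, for each $i\in\{1,\dots,I\}$, an amplifier from $a_{i-1}$ to $a_i$. Let $C_1$ be a common constant for these amplifiers, and assume \eqref{eq:loc}. Take $w,z,\Sigma$ and $(N_k)$ from Lemma~\ref{lem:entrance} with $N_1$ large, and put $\ell_k=N_k^u$. Let $\rho$ be the maximum of the spreads and of the exponent $\rho$ in Lemma~\ref{lem:entrance}. Since $u\le s$ and $4/3<2/u$, we have $1\le\rho<\theta/u$. Hence $r=p/\rho$ lies in $(q_*,p]$.

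\emph{Step 1: the Lyapunov-type function.} Write points of $\R^{13}$ as $(t,x^0,x^1,x^2,x^3)$ with $t\in\R$ and $x^i\in\R^3$. The initial value is $(0,z,0,0,0)$. Let $f_{i,k}$ be the gauge of the $i$-th amplifier for $N=N_k$, and define
\[
V_0=1+w_+(x^0)^p+\sum_{i=1}^I\sum_{k\ge1}(f_{i,k})_+(x^i)^p .
\]
The function $(f_{i,k})_+$ is supported in the annulus $\{\ell_k/C_1\le\|x\|\le2N_k^3\}$. These annuli are disjoint, because $\ell_{k+1}\ge N_k^4$. So the sum is locally finite, at most four of the gauges are positive at any point, and $V_0\in C^3_p$.

Let $(\mu^0,\sigma^0)$ be the smooth pair with drift $1$ in $t$, diffusion $\Sigma(t,x^0)$ in $x^0$, and no other entries. By Lemma~\ref{lem:entrance}(i) it satisfies \eqref{eq:A} for $V_0$ if $c$ is large.

\emph{Step 2: Borel coefficients for $N=N_k$.} Put $\tau_i=\frac12+\frac i{16}$ and
\[
E_k=\{t\ge\tfrac12,\ \ell_k\le w(x^0)\le2\ell_k\},\qquad O_k=\{t>\tfrac13,\ \ell_k/2<w(x^0)<3\ell_k\}.
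\]
Outside $E_k$ we keep $(\mu^0,\sigma^0)$. On $E_k$ we use the first of the following rules which applies. Here $i\in\{1,\dots,I\}$, and all entries which are not mentioned are zero.
\begin{itemize}
\item[(a)] If $t=\tau_i$ and $f_{i,k}(x^i)<N^{a_i}/C_1$, then $x^i$ has the coefficients of the $i$-th amplifier.
\item[(b)] If $\tau_{i-1}\le t<\tau_i$, then $t$ has drift $1$ and $x^i$ has drift $16N^{a_{i-1}}e_1$.
\item[(c)] Otherwise all coefficients vanish.
\end{itemize}
On the event in Lemma~\ref{lem:entrance}(ii), the scheme enters $E_k$ at step $N/2$ with $t=\tau_0$. Rule (b) then moves $t$ to $\tau_1$ and $x^1$ to $N^{a_0}e_1$ in $N/16$ untamed steps. Next the clock stands still and the first amplifier runs. With conditional probability at least $1/2$ it reaches its target within $N/16$ steps while respecting \eqref{eq:spread} and \eqref{eq:adm}. Then rule (b) prepares $x^2$, and so on. If all amplifiers succeed, the scheme comes to rest after at most $7N/8$ steps.

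Along these successful trajectories, \eqref{eq:A} holds for $V_0$ with a constant $c$ which does not depend on $k$. Under rule (a) this follows from \eqref{eq:adm} and
\[
\G V_0=pf^{p-1}\G f+\tfrac12p(p-1)f^{p-2}\|f'\sigma\|^2,\qquad f=f_{i,k}.
\]
Under rule (b) the previous block ensures $V_0^{1/p}\ge N^{a_{i-1}}/C$, so that $\|\mu\|\le CV_0^{1/p}$ and $\sigma=0$. We now set the coefficients to zero at all points of $E_k$ where \eqref{eq:A} fails with this $c$. The successful trajectories are not affected, and \eqref{eq:A} holds everywhere.

By the strong Markov property, the successful trajectories have probability at least $2^{-3}(2\ell_k)^{-p}$. They satisfy
\begin{equation}\label{eq:succ}
\|Y_N\|\ge N^\theta/C,\qquad\|Y_n\|\le CV_0(Y_n)^{\rho/p}\quad\text{for all }n\le N .
\end{equation}
The first inequality uses $f_{I,k}(x)\le C_1\|x\|$. Moreover, every point of such a trajectory has $t\le1/4$ or $w(x^0)\in[\ell_k,2\ell_k]$.

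\emph{Step 3: one smooth pair for all $k$.} Apply Lemma~\ref{lem:smooth} with $E_k$, $O_k$ and $\eps=2^{-4}(2\ell_k)^{-p}$. With probability at least $2^{-4}(2\ell_k)^{-p}$, the new scheme stays within distance $1/16$ of a successful trajectory. On this event \eqref{eq:succ} persists with a larger $C$, because $V_0^{1/p}\ge1$ is Lipschitz continuous. On the same event the scheme visits no $O_j$ with $j\ne k$.

The sets $O_k$ are disjoint and locally finite. We may therefore carry out all these modifications of $(\mu^0,\sigma^0)$ simultaneously. This gives one smooth pair $(\mu,\sigma)$ which satisfies \eqref{eq:A} for $V_0$, and whose scheme satisfies \eqref{eq:succ} with probability at least $N^{-pu}/C$ for every $N\in\{N_1,N_2,\dots\}$.

\emph{Step 4: coercivity.} Let $Q(x)=\delta(1+\|x\|^2)^{r/2}$. Choose $\delta\in(0,1]$ so small that the second inequality in \eqref{eq:succ} implies $Q(Y_n)\le V_0(Y_n)$. Let $\chi\colon[0,\infty)\to[0,1]$ be smooth with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$, and put
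\[
V=V_0+Q\,\chi(V_0/Q).
\]
Then $V\ge Q/4$, and $V=V_0$ on $\{V_0>Q/2\}$. Since $r\le p$, on $\{V_0\le Q\}$ we have $\|V_0^{(i)}\|+\|Q^{(i)}\|\le CQ^{1-i/p}$ for $i=1,2,3$. The chain rule gives $\|V^{(i)}\|\le CQ^{1-i/p}\le CV^{1-i/p}$ almost everywhere on this set. Hence $V\in C^3_p$.

Choose a smooth $\eta\colon\R^{13}\to[0,1]$ which equals $1$ on $\{V_0\ge Q\}$ and vanishes on $\{V_0\le Q/2\}$, and replace $(\mu,\sigma)$ by $(\eta^2\mu,\eta\sigma)$. The new pair satisfies \eqref{eq:A} for $V$, which proves (i). The trajectories which satisfy \eqref{eq:succ} are unchanged.

\emph{Step 5: conclusion.} The coefficients are smooth, so a unique solution exists up to its explosion time. By It\^o's formula, $e^{-ct}V(X_t)$ is a supermartingale up to the exit from any ball. Therefore $\P[\sup_{t\le1}\|X_t\|\ge\lambda]\le C\lambda^{-r}$ for all $\lambda>0$. This excludes explosion and proves (ii). Since $\theta r>pu$, it also gives $\P[\|X_1\|\ge\eps N^\theta]=o(N^{-pu})$ for every fixed $\eps>0$. Together with \eqref{eq:succ}, this shows for a small $\eps$ and all large $k$ that
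\[
\P\big[\|X_1-\bar Y^{N_k}_1\|\ge\eps N_k^\theta\big]\ge\eps N_k^{-pu}.
\]
As $pu=\theta q_*$, assertion (iii) follows after discarding finitely many $N_k$.
\end{proof}

\subsection{The $3/2$-volatility process}
The exponent $q_*$ describes the worst case under \eqref{eq:A}. If the drift pushes the scheme back from large values, the method of Section~\ref{sec:int} gives more. Let $T,\alpha,\beta>0$, $\kappa\ge0$, $d=m=1$, $D=(0,\infty)$ and
\[
\mu(x)=\kappa x_+-\alpha x_+^2,\qquad\sigma(x)=\beta x_+^{3/2},\qquad p_0=1+2\alpha/\beta^2 .
\]
Assume that $X_0>0$ has all moments, and let $X$ be the positive solution of \eqref{eq:SDE}. The number $p_0$ is the largest exponent $p$ for which $(1+x^2)^{p/2}$ is a Lyapunov-type function. Chapter~4 in \cite{HJ} proves strong convergence of \eqref{eq:scheme} for $q<p_0/6-1/2$.

\begin{prop}[The $3/2$-volatility process]\label{prop:lewis}
In this situation, $\E[\sup_{t\in[0,T]}|X_t-\bar Y^N_t|^q]\to0$ for all $q\in(0,p_0)$.
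\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:lewis}]
As in the proof of Theorem~\ref{thm:conv}, it suffices to show that $\limsup_N\E[\max_n|Y_n|^q]<\infty$ for each $q<p_0$. Choose $p\in(\max(q,1),p_0)$ and $\eps\in(0,1)$ with $q(1+\eps)<p(1-\eps)$. The function $F(x)=(1+x^2)^{p/2}$ satisfies $\G F\le(C-\delta x)F$ on $(0,\infty)$ for some $\delta>0$.

Let $0<x\le h^{\eps-1}$ and $\Delta=\mu(x)h+\sigma(x)W_h$. The variable $\zeta=|\Delta|/(1+x)$ has $L^k$-norm at most $C_k(h(1+x))^{1/2}$. The remainder in the second order Taylor expansion of $F(x+\Delta)$ is at most $C(\zeta^3+\zeta^{p+3})F(x)$. Hence, for small $h$,
\[
\E[F(x+\Delta)]\le F(x)+\big(C-\delta x+Ch^{\eps/2}(1+x)\big)hF(x)\le(1+Ch)F(x).
\]
Since $\|h\Delta\|_{L^k}\le C_kh^\eps$, the taming adds at most $ChF(x)$, exactly as in Lemma~\ref{lem:step}. On $(-\infty,0]$ the scheme does not move. With $\nu=\min\{n\colon Y_n>h^{\eps-1}\}\wedge N$, the process $e^{-Chn}F(Y_{n\wedge\nu})$ is therefore a supermartingale. Its maximal inequality gives
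\[
\E\Big[\max_{n\le\nu}|Y_n|^q\Big]\le C,\qquad\P[\nu<N]\le CN^{-p(1-\eps)}.
\]
Consider the event that $|\Delta W_n|\le\sqrt h\log N$ for all $n<N$. On this event and for large $N$, the scheme decreases whenever $Y_n\ge N^{1+\eps}$, and so $\max_n|Y_n|\le X_0+2N^{1+\eps}$. On its complement, whose probability decays faster than any power of $N$, we have $\max_n|Y_n|\le X_0+N^2/T$. Altogether,
\[
\E\Big[\max_{n\le N}|Y_n|^q\Big]\le C+CN^{q(1+\eps)-p(1-\eps)}\le C .\qedhere
\]
\end{proof}

\end{document}
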